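\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in \advance\evensidemargin by -.6in
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}\newcommand{\C}{\mathbb C}\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathcal G}\newcommand{\I}{\mathcal I}\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}\newcommand{\V}{\mathcal V}\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}\newcommand{\PP}{\mathcal P}
\newcommand{\bu}{\mathbf U}\newcommand{\bv}{\mathbf v}\newcommand{\bx}{\mathbf x}
\DeclareMathOperator{\CH}{CH}\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\loc}{loc}\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\area}{area}\DeclareMathOperator{\dinv}{dinv}\DeclareMathOperator{\lcm}{lcm}

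\begin{document}

\title{Torsion in Integral Weyl Modules for Map Algebras in Two Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the local Weyl module of highest weight $n\omega_1$ for the integral form of the enveloping algebra of $\mathfrak{sl}_r\otimes\C[x,y]$. Its torsion subgroup is shown to have exponent $\lcm_k\binom nk$. We deduce that the diagonal coinvariant ring of $S_n$ has Haiman's dimension $(n+1)^{n-1}$ in characteristic $p$ if and only if $n+1=ap^e$ with $1\le a<p$. When $n$ is a power of $p$ the dimension is $n^n$, and the Weyl module has character $(-1)^{n-1}\nabla\mathsf p_n$. For all $n$ and $p$ the dimension is less than $n!\,\mathrm e^n$.
\end{abstract}
\maketitle

\section{Introduction}

Suppose that $M$ is a module for an integral form of an enveloping algebra and is finitely generated over $\Z$. Call $p$ a \emph{torsion prime} of $M$ if $M$ has an element of order $p$. The torsion primes are the characteristics of the fields $\F$ for which $M\otimes\F$ is larger than $M\otimes\C$.

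The Weyl modules for Kostant's form of a simple Lie algebra $\mathfrak g$ have no torsion primes, and much of modular representation theory starts from this fact. Garland constructed the integral form for loop algebras in 1978, \cite{G}, and Chari and Pressley defined Weyl modules for loop algebras in 2001, \cite{CP}. In 2007, Jakeli\'c and Moura conjectured that these modules are also compatible with reduction modulo $p$, \cite{JM}. Bianchi, Macedo and Moura later proved that, in one variable, the characters of local Weyl modules for simply laced $\mathfrak g$ do not depend on the field, \cite{BMM}.

Chamberlin extended Garland's form to map algebras $\mathfrak g\otimes A$ and proposed the study of their representations in positive characteristic, \cite{Ch}. Bianchi and Chamberlin then introduced the corresponding Weyl modules, \cite{BC1}, \cite{BC2}. In two variables even characteristic $0$ is difficult. In 2004, Feigin and Loktev showed that the local Weyl module of $\mathfrak{sl}_r\otimes\C[x,y]$ with highest weight $n\omega_1$ is Schur--Weyl dual to the diagonal coinvariant ring of $S_n$, \cite{FL1}. Haiman had proved in 2002 that this ring has dimension $(n+1)^{n-1}$, \cite{H}. To our knowledge the modular case $p\le n$ has not been settled for either object.

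We determine all the torsion primes of this Weyl module and of the diagonal coinvariant ring. They are the primes that divide some binomial coefficient $\binom nk$. Thus the one-variable picture fails in two variables, but Haiman's theorem survives for infinitely many $n$ in each characteristic. When $n$ is a power of $p$ we compute the larger modular character, which turns out to be the square paths series of Loehr and Warrington, \cite{LW}. We also show that for every $p$ the dimension of the coinvariant ring exceeds Haiman's by a factor at most $O(n^{3/2})$.

The proof filters the Weyl module and bounds the pieces by integral Chow rings. Several ingredients have precedents over $\C$. Carlsson and Oblomkov filtered the diagonal coinvariants with pieces given by varieties of Hessenberg type, \cite{CO}, and our varieties $Y_v$ are partial flag versions of theirs. The congruences defining our rings $\G_\nu$ are of the kind found by Goresky, Kottwitz and MacPherson for affine Springer fibers, \cite{GKM}, and closely related bimodules occur in \cite{CM2} and \cite{BL}. The wall-crossing construction of Section \ref{last} is modeled on Webster's description of Coulomb branches, \cite{W}. Our lower bound for prime powers adapts the noncommutative deformation of \cite{FL2}.

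We do not obtain a closed formula for the remaining pairs $(n,p)$, and we do not treat other highest weights. Both problems are natural next steps.

\section{Preliminaries}

Fix $n\ge1$ and $r\ge2$. Let $A=\Z[x,y]$, let $\mathbf B$ be its basis of monomials, and write $u(0)$ for the constant term of $u$. A \emph{weight} is an element $\mu\in\Z_{\ge0}^r$ with sum $n$. Set $[k]_q=1+q+\dots+q^{k-1}$.

\subsection{Weyl Modules}
Let $\mathfrak g=\mathfrak{sl}_r$, with matrix units $E_{ij}$ and the usual Chevalley basis $x_\alpha^\pm,h_i$. The integral form $\bu_\Z\subset\bu(\mathfrak g\otimes\C[x,y])$ is generated by the divided powers $(x^\pm_\alpha\otimes b)^{(k)}$, $b\in\mathbf B$. Its Cartan part $\bu^0_\Z$ is generated by the coefficients $p_i(\chi)$ of the series $\exp(h_i\otimes\log(1-\sum_bt_bb))$. For any order on the positive roots, the ordered products of negative divided powers, Cartan elements and positive divided powers form a basis of $\bu_\Z$, \cite[\S3.2]{Ch}.

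Let $\lambda:\bu^0_\Z\to\Z$ be the character with $\lambda(h_i\otimes b)=n\delta_{i1}b(0)$. The \emph{local Weyl module} $W(n)$ is the $\bu_\Z$-module generated by $\bv$ with relations
$$(x_\alpha^+\otimes b)^{(k)}\bv=0\ \ (k\ge1),\qquad u\bv=\lambda(u)\bv\ \ (u\in\bu^0_\Z),\qquad (x_\alpha^-\otimes1)^{(k)}\bv=0\ \ (k>n\omega_1(h_\alpha)).$$
For a field $\F$, the same presentation over the hyperalgebra $\bu_\Z\otimes\F$ defines $W_\F(n)=W(n)\otimes\F$. As usual, the last relations make the action of $\bu_\Z(\mathfrak g)$ integrable, so the Weyl group permutes the weight spaces. Hence $W(n)=\bigoplus_\mu W(n)_\mu$, where $\mu$ runs over weights in the above sense. In the character $\ch W_\F(n)$ we record the weight by $X^\mu$, the degree in $x$ by $t$, and the degree in $y$ by $q$.

\subsection{Symmetric Tensors}
For a free abelian group $M$ put $\Gamma^n(M)=(M^{\otimes n})^{S_n}$. A \emph{generic element} $w$ of $M$ is a combination of the basis with indeterminate coefficients. The coefficients of $w^{\otimes n}$ form a basis of $\Gamma^n(M)$. So a linear map on $\Gamma^n(M)$ is specified by sending $w^{\otimes n}$ to a homogeneous polynomial of degree $n$ in the indeterminates. For graded $M$ such identities are read one degree at a time. The formation of $\Gamma^n$ commutes with base change.

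Let $R=A^{\otimes n}=\Z[x_1,y_1,\dots,x_n,y_n]$ and $\Gamma^n=R^{S_n}$, and let $\Gamma^n_+$ be the part of $\Gamma^n$ of positive degree. The integral \emph{diagonal coinvariant ring} is
$$C_n=R/\Gamma^n_+R,$$
and $C_n\otimes\F$ is the diagonal coinvariant ring over $\F$. With $V=\Z^r$, the $\mu$-weight space of $\Gamma^n(V\otimes A)$ is $\Gamma^\mu=R^{S_\mu}$, where $S_\mu$ is the Young subgroup. It is a finite $\Gamma^n$-module.

\subsection{Parking Words}
A \emph{parking word} is a sequence $w\in\Z_{\ge0}^n$ with $w_1<r$ and $w_{i+1}<w_i+r$. It lies in $\PP_\mu$ if exactly $\mu_j$ of its letters are congruent to $j-1$ modulo $r$. Put
$$\area(w)=\sum_i\lfloor w_i/r\rfloor,\qquad\dinv(w)=\#\{i<j:0<w_i-w_j<r\},\qquad m(w)=\#\{i:w_i<r\}.$$
Take the $\lfloor w_i/r\rfloor$ as the area sequence of a Dyck path and $r-(w_i\bmod r)$ as its labels. This identifies parking words with the usual word parking functions, with their usual statistics.

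The generating series of parking words of all lengths satisfies $G=\prod_j(1+zX_jG)$. Also $G=1/(1-\Pi)$, where $\Pi$ counts the words with $m(w)=1$. Lagrange inversion applied to $G$ and to $\log G$ gives
\begin{equation}\label{count}
|\PP_\mu|=\frac1{n+1}\prod_j\binom{n+1}{\mu_j},\qquad\sum_{w\in\PP_\mu}\frac n{m(w)}=\prod_j\binom n{\mu_j}.
\end{equation}

We quote two results on the Bergeron--Garsia operator $\nabla$, restricted to the variables $X_1,\dots,X_r$. Here $\mathsf e_n$ and $\mathsf p_n$ are the elementary symmetric function and the power sum. By \cite{H} and \cite{FL1},
\begin{equation}\label{haiman}
\ch W_\C(n)=\nabla\mathsf e_n,\qquad\dim W_\C(n)_\mu=|\PP_\mu|.
\end{equation}
By \cite{CL} and \cite{CM1}, as explained in \cite[\S4]{S},
\begin{equation}\label{square}
(-1)^{n-1}\nabla\mathsf p_n=\sum_\mu X^\mu\sum_{w\in\PP_\mu}\frac{[n]_q}{[m(w)]_q}\,q^{\dinv(w)}t^{\area(w)}.
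\end{equation}

\subsection{Chow Groups}
All varieties are over $\C$. We write $\CH_G$ for equivariant Chow groups with integer coefficients and use their standard properties, \cite{EG}, \cite{F}. Each group $G$ below is an extension of a product of general linear groups by a unipotent group, so $G$-torsors are Zariski locally trivial. Consequently a proper equivariant map induces a surjection on $\CH_G$ if every field-valued point of its target lifts. We call such a map an \emph{envelope}.

\section{The Torsion of $W(n)$}

Put $\ell_n=\lcm\left\{\binom n0,\binom n1,\dots,\binom nn\right\}$.

\begin{thm}\label{main}
$(a)$ The torsion subgroup of $W(n)$ has exponent exactly $\ell_n$.

$(b)$ The torsion subgroup of $C_n$ is annihilated by $\ell_n$, and every prime dividing $\ell_n$ is a torsion prime of $C_n$.
\end{thm}

By Lucas' theorem, $p\nmid\ell_n$ exactly when all base $p$ digits of $n$ below the leading one equal $p-1$. Together with \eqref{haiman} this gives the following corollary.

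\begin{cor}\label{good}
For a field $\F$ of characteristic $p$ the following are equivalent:

$(i)$ $n+1=ap^e$ for some $e\ge0$ and $1\le a<p$;

$(ii)$ $\dim C_n\otimes\F=(n+1)^{n-1}$;

$(iii)$ $\dim W_\F(n)=\frac1{n+1}\binom{r(n+1)}n$;

$(iv)$ $\ch W_\F(n)=\nabla\mathsf e_n$.
\end{cor}

\begin{thm}\label{power}
If $\F$ has characteristic $p$ and $n$ is a power of $p$, then
$$\ch W_\F(n)=(-1)^{n-1}\nabla\mathsf p_n,\qquad\dim W_\F(n)=\binom{rn}n,\qquad\dim C_n\otimes\F=n^n.$$
\end{thm}

\begin{thm}\label{bound}
For every $n$ and every field $\F$,
$$(n+1)^{n-1}\le\dim C_n\otimes\F<n!\,\mathrm e^n,\qquad\dim W_\F(n)\le\left(\frac{r^r}{(r-1)^{r-1}}\right)^n.$$
\end{thm}

For example, $C_2=\Z[x,y]/(x^2,2xy,y^2)$. In characteristic $2$ the rings $C_1,\dots,C_4$ have dimensions $1,4,16,256$, and $C_7$ has Haiman's dimension $8^6$.

The rest of the paper proves these theorems. First we identify $W(n)_\mu$ with $\Gamma^\mu/\Gamma^n_+\Gamma^\mu$. Next we embed $\Gamma^\mu$ in larger rings $\G_\nu$ and state a lemma that lifts leading coefficients to them. This lemma turns relations in certain Chow rings into relations in $\G_\nu$. For $\nu=(k,n-k)$, a trace shows that those relations hold in $W(n)$ after multiplication by $\binom nk$. We find enough of them to leave only $|\PP_\mu|$ generators, and Theorem \ref{main} follows. The other two theorems are then deduced, and the lifting lemma is proved last.

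\section{$W(n)$ is a Quotient of $\Gamma^n(V\otimes A)$}

The next proposition is the integral version of a result in \cite{FL1}.

\begin{prop}\label{sym}
There is an isomorphism $W(n)\cong\Gamma^n(V\otimes A)/\Gamma^n_+\Gamma^n(V\otimes A)$ that preserves weights and bidegrees. In particular $W(n)_\mu=\Gamma^\mu/\Gamma^n_+\Gamma^\mu$, and for $r\ge n$ the weight space for $(1^n,0^{r-n})$ is $C_n$.
\end{prop}

\begin{proof}
Call the right side $M$. The class of $(e_1\otimes1)^{\otimes n}$ satisfies the relations of $\bv$, so there is a map $\varphi:W(n)\to M$.

By weights, $(E_{ij}\otimes b)^{(k)}\bv=0$ whenever $j\ge2$, $i\ne j$ and $k\ge1$. The integral basis then shows that $W(n)$ is spanned by the coefficients of $\exp(\sum_{i\ge2}E_{i1}\otimes b_i)\bv$, where the $b_i$ are generic elements of $A$. Let $w=(w_1,\dots,w_r)$ be a generic element of $V\otimes A$. Put $s=w_1(0)$ and
$$N(w)=s^n\exp\Big(\sum_{i\ge2}E_{i1}\otimes w_i/w_1\Big)\bv.$$
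In each degree this is a polynomial in $s^{-1}$ and the coefficients of $w$, and it is homogeneous of degree $n$. We claim that no negative power of $s$ occurs.

Matrix multiplication gives
$$\exp(\tau E_{12})\exp\Big(\sum_{i\ge2}E_{i1}\otimes b_i\Big)=\exp\Big(\sum_{i\ge2}E_{i1}\otimes\frac{b_i}{1+\tau b_2}\Big)\exp\big(h_1\otimes\log(1+\tau b_2)\big)\exp\Big(\sum_{i\ne2}E_{i2}\otimes b_i'\Big)$$
for certain integral power series $b_i'$. By the Campbell--Hausdorff formula this is also an identity of power series with coefficients in $\bu_\Z$. For $r=2$ it is a generating function form of the straightening lemma of \cite[\S5.4]{Ch}. Applying it to $\bv$ we get
$$\exp(\tau E_{12})N(w)=N(w_1+\tau w_2,w_2,\dots,w_r).$$
The left side is polynomial in $\tau$, with only powers of $s$ as denominators. The right side has only powers of $s+\tau w_2(0)$ as denominators. These two elements form a regular sequence on polynomials with coefficients in any abelian group. So there are no denominators, and the claim follows by setting $\tau=0$.

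Thus $w^{\otimes n}\mapsto N(w)$ defines a linear map $\psi:\Gamma^n(V\otimes A)\to W(n)$. Setting $w_1=1$ shows that it is onto. For generic $u\in A$ we have $N(uw)=u(0)^nN(w)$, so $\psi$ factors through $M$. Finally, in $M$ we have $\varphi N(w)=s^n(w/w_1)^{\otimes n}=w^{\otimes n}$. Hence $\varphi\psi=1$.
\end{proof}

\section{A Lifting Lemma}

Fix a weight $\mu$, and let $\rho\in\Z^n$ be the weakly increasing sequence in which $j-1$ occurs $\mu_j$ times. Its stabilizer is $S_\mu$. To an exponent $a\in\Z^n_{\ge0}$ attach
$$v=ra+\rho,$$
and call $\|v\|=\sum_iv_i^2$ the \emph{norm} of $x^a$. A superscript $\le d$ or $<d$ denotes the elements all of whose monomials in $x$ satisfy that bound on the norm.

Let $S_v\subset S_\mu$ be the stabilizer of $v$, and write $\Z[y]=\Z[y_1,\dots,y_n]$. For $f\in\Z[y]^{S_v}$ put
$$\theta_v(f)=\sum_{\sigma\in S_\mu/S_v}\sigma(fx^a).$$
These elements span $\Gamma^\mu$. Set $\alpha_{il}=y_i-y_l$ and $J_{il}=(x_i-x_l,\alpha_{il})$.

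\subsection{Definition of $\G_\nu$}
Let $\nu=(\nu_1,\dots,\nu_s)$ be a composition of $n$ with positive parts. A \emph{coloring} is a sequence $\kappa\in\{1,\dots,s\}^n$ in which $j$ occurs $\nu_j$ times. The group $S_n$ acts on families $\psi=(\psi_\kappa)$ of elements of $R$ by $(\sigma\psi)_{\sigma\kappa}=\sigma(\psi_\kappa)$. Let $\G_\nu$ be the bigraded ring of $S_\mu$-invariant families such that
\begin{equation}\label{gkm}
\psi_\kappa-\psi_{(il)\kappa}\in J_{il}\qquad\text{for all }\kappa\text{ and all }i\ne l.
\end{equation}
It contains $\Gamma^\mu$ as the constant families. It also contains the ring $\Lambda_\nu$ of all $S_n$-invariant families, since these satisfy \eqref{gkm} automatically. One element of $\Lambda_\nu$ is $\bx$, where $\bx_\kappa=\prod_{\kappa_i=1}x_i$. Let $\Lambda^+_\nu$ be the part of $\Lambda_\nu$ of positive degree, and let $\I_\nu$ be the additive span of $\Gamma^\mu\cdot\Lambda_\nu^+$.

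Suppose that $\nu'$ is obtained from $\nu$ by subdividing and reordering parts. Merging colors sends $\nu'$-colorings to $\nu$-colorings. Summing over the fibers defines $\tr:\G_{\nu'}\to\G_\nu$. This map is $\Gamma^\mu$-linear and sends $\Lambda^+_{\nu'}$ into $\Lambda^+_\nu$.

Put $K_\nu=\I_\nu\cap\Gamma^\mu$, so that $K_{(n)}=\Gamma^n_+\Gamma^\mu$. Taking the trace from $(k,n-k)$ to $(n)$ gives
\begin{equation}\label{transfer}
\binom nkK_{(k,n-k)}\subset K_{(n)}.
\end{equation}
Here and below $(0,n)$ means $(n)$.

\subsection{Leading Coefficients}
Let $\G_\nu(v)$ be the group of $S_v$-invariant families $(g_\kappa)$ in $\Z[y]$ such that $\alpha_{il}$ divides $g_\kappa-g_{(il)\kappa}$ whenever $0<|v_i-v_l|<r$.

If $\psi\in\G_\nu^{\le\|v\|}$, then the coefficient of $x^a$ in $\psi$ lies in $\G_\nu(v)$. To see this, set $x_i=x_l$ and $y_i=y_l$ in \eqref{gkm}. The other monomials that become equal to $x^a$ are the $x^a(x_i/x_l)^k$ with $k\ne0$. Their norms are $\|v\|+2kr(v_i-v_l)+2k^2r^2>\|v\|$, so they do not occur in $\psi$.

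We say that $\psi\in\G_\nu$ \emph{lifts} $g\in\G_\nu(v)$ if the following hold: $\psi$ is homogeneous in $x$ of the same degree as $x^a$, its coefficient of $x^a$ is $g$, and every monomial of $\psi$ outside $S_\mu x^a$ has norm less than $\|v\|$.

Let $S_{v,\kappa}$ be the stabilizer of $\kappa$ in $S_v$, and put
$$\langle v,\kappa\rangle=\sum_iv_i\kappa_i,\qquad\Delta_{v,\kappa}=\prod_{0<v_i-v_l<r,\ \kappa_i<\kappa_l}\alpha_{il}.$$
Given $f\in\Z[y]^{S_{v,\kappa}}$, we say that $g$ has \emph{top term} $(\kappa,f)$ if $g_\kappa=f\Delta_{v,\kappa}$ and every $\kappa'\notin S_v\kappa$ with $g_{\kappa'}\ne0$ has $\langle v,\kappa'\rangle<\langle v,\kappa\rangle$. Call $\kappa$ \emph{deep} if $\kappa_i=1$ implies $v_i\ge r$. Call $g$ deep if it is supported on deep colorings.

\begin{lem}\label{triangular}
A subset of $\G_\nu(v)$ that contains an element with each top term spans $\G_\nu(v)$. A set of deep elements that contains one with each top term $(\kappa,f)$, $\kappa$ deep, spans the group of deep elements.
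\end{lem}

\begin{proof}
Given $g\ne0$, choose $\kappa$ in its support with $\langle v,\kappa\rangle$ maximal. If $\alpha_{il}$ is a factor of $\Delta_{v,\kappa}$, then $\langle v,(il)\kappa\rangle>\langle v,\kappa\rangle$. So $g_{(il)\kappa}=0$ and $\alpha_{il}$ divides $g_\kappa$. Therefore $g_\kappa=f\Delta_{v,\kappa}$ with $f$ invariant under $S_{v,\kappa}$. Subtract an element with top term $(\kappa,f)$ and repeat.
\end{proof}

\subsection{The Lifting Lemma}

\begin{lem}\label{lift}
For each $\kappa$ and each $f\in\Z[y]^{S_{v,\kappa}}$, some $\xi\in\G_\nu$ lifts an element with top term $(\kappa,f)$. If $\kappa$ is deep, then $\xi$ can be chosen in $\bx\G_\nu$.
\end{lem}

The proof is postponed to Section \ref{last}. For $\xi\in\bx\G_\nu$ the coefficient of $x^a$ is deep, so Lemma \ref{triangular} gives the following.

\begin{cor}\label{lifts}
Every element of $\G_\nu(v)$ has a lift, and every deep element has a lift in $\bx\G_\nu$.
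\end{cor}

\section{$\G_\nu=\Gamma^\mu+\I_\nu$}

Fix $v$. Let $F_h\subset\C^n$ be spanned by the $e_i$ with $v_i\ge h$, so that $F_h=\C^n$ for $h\le0$. Let $P$ be the stabilizer of this flag and $\mathbf T$ the diagonal torus. Then $\CH_P(\mathrm{pt})=\Z[y]^{S_v}$, where $y_i$ is the weight of $e_i$. Put
$$\HH=\{Z\in\mathfrak{gl}_n:ZF_h\subset F_{h-r+1}\text{ for all }h\}.$$
The conditions with $h<r$ are empty. Let $U$ be the set of linear maps $z:F_r\to F_0$ that satisfy $zF_h\subset F_{h-r+1}$ for $h\ge r$ and have no eigenvector in $F_r$. It is an open subset of a representation of $P$, so $\Z[y]^{S_v}\to\CH_P(U)$ is onto.

Let $X_\nu$ be the variety of $Z\in\HH$ with distinct eigenvalues, together with a $Z$-stable decomposition $F_0=M_1\oplus\dots\oplus M_s$ with $\dim M_j=\nu_j$. It is \'etale over $\HH$, hence smooth. Let $X_\nu^\circ$ be the open subset on which $Z|_{F_r}\in U$. The restriction map $X_\nu^\circ\to U$ is smooth. We regard the $F_h$ and $M_j$ as equivariant vector bundles.

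\subsection{Localization}
Fix a diagonal $Z_0$ with distinct eigenvalues. Each coloring gives a $\mathbf T$-fixed point $(Z_0,\kappa)$ of $X_\nu$. For $\beta\in\CH_P(X_\nu)$ let $\loc(\beta)_\kappa\in\Z[y]$ be the restriction of $\beta$ to this point.

\begin{prop}\label{loc}
The image of $\loc$ is $\G_\nu(v)$.
\end{prop}

\begin{proof}
If a torus acts trivially on a connected smooth variety, then an equivariant class has the same restriction to all points. Hence $\loc$ does not depend on $Z_0$. Since $S_v\subset P$, its values are $S_v$-invariant.

Suppose that $0<|v_i-v_l|<r$ and $\kappa_i\ne\kappa_l$. Then $\HH$ contains all matrices that are diagonal apart from a $2\times2$ block in rows $i,l$. Such matrices with distinct eigenvalues, together with a choice of eigenline for the block, form a connected smooth subvariety of $X_\nu$ through $(Z_0,\kappa)$ and $(Z_0,(il)\kappa)$. The torus $\ker\alpha_{il}$ acts trivially on it. This gives the congruence modulo $\alpha_{il}$, so the image lies in $\G_\nu(v)$.

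For surjectivity, note that the decomposition of $F_0$ is determined by $Z$ and the flag $M_{\le j}=M_1+\dots+M_j$. Let $Q$ be the stabilizer of the flag at $(Z_0,\kappa)$. Let $\mathcal S\subset X_\nu$ be the locus where the flag lies in the $P$-orbit of that one. Then $\mathcal S$ is open in the vector bundle $P\times^{P\cap Q}(\HH\cap\operatorname{Lie}Q)$ over the orbit. Its normal space at $(Z_0,\kappa)$ is $\HH/(\operatorname{Lie}P+\HH\cap\operatorname{Lie}Q)$, which has Euler class $\pm\Delta_{v,\kappa}$.

Any $f\in\Z[y]^{S_{v,\kappa}}=\CH_P(P/P\cap Q)$ gives a class on $\mathcal S$. Extend it to the closure of $\mathcal S$ and push it forward to $X_\nu$. The result has value $\pm f\Delta_{v,\kappa}$ at $\kappa$. On the boundary of the orbit the numbers $\dim(M_{\le j}\cap F_h)$ do not decrease, and one of them increases. So any coloring in that boundary has $\langle v,\kappa'\rangle<\langle v,\kappa\rangle$. Thus every top term occurs, and Lemma \ref{triangular} applies.
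\end{proof}

\subsection{The Open Set $X_\nu^\circ$}

\begin{lem}\label{open}
$(a)$ $\CH_P(X_\nu^\circ)$ is generated as a ring by $\Z[y]^{S_v}$ and the classes $c_i(M_j)$.

$(b)$ If $\beta\in\CH_P(X_\nu)$ vanishes on $X^\circ_\nu$, then $\loc(\beta)$ has a lift that is a sum of elements $\tr(\bx\xi)$, with $\xi\in\G_{\nu'}$ homogeneous in $x$, for various $\nu'$.
\end{lem}

\begin{proof}
$(a)$ Let $L=\prod_jGL_{\nu_j}$. Consider the triples $(z,Z',\phi)\in U\times\operatorname{Lie}L\times\Hom(F_0,\C^n)$ with $\phi z=Z'\phi|_{F_r}$. For fixed $(z,Z')$ this linear condition on $\phi$ has full rank. Indeed, an element of the dual of its cokernel is a map $\psi:\C^n\to F_r$ with $z\psi=\psi Z'$. The image of $\psi$ is a $z$-stable subspace of $F_r$, so it is zero. Thus the triples form a vector bundle over $U\times\operatorname{Lie}L$, and $\CH_{P\times L}(\mathrm{pt})$ surjects onto the Chow ring of any stable open subset. The open subset on which $\phi$ is invertible and $Z'$ has distinct eigenvalues is an $L$-torsor over $X^\circ_\nu$, by $Z=\phi^{-1}Z'\phi$. This proves $(a)$.

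$(b)$ For $1\le k\le\nu_j$, form $\nu'$ by splitting $k$ off the part $\nu_j$ and placing it first, deleting a zero part if one arises. The map $X_{\nu'}\to X_\nu$ is finite \'etale, and $\loc$ takes its pushforward to $\tr$. Let $B_{\nu'}\subset X_{\nu'}$ be the closed subset on which $M'_1\subset F_r$.

The $B_{\nu'}$ together form an envelope of $X_\nu\setminus X^\circ_\nu$. Indeed, at a point of this complement some $M_j\cap F_r$ contains a nonzero $Z$-stable subspace, and the largest such subspace is defined over the residue field. So $\beta$ is a sum of pushforwards of classes supported on the $B_{\nu'}$. The localization of such a class is a deep element of $\G_{\nu'}(v)$. Now apply Corollary \ref{lifts}.
\end{proof}

\subsection{Relations in $\G_\nu$}

\begin{prop}\label{gen}
For all $\nu$ and $d$ we have $\G_\nu^{\le d}\subset(\Gamma^\mu)^{\le d}+\I_\nu$. In particular $\G_\nu=\Gamma^\mu+\I_\nu$, and $\I_\nu$ is an ideal.
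\end{prop}

\begin{proof}
We treat all $\nu$ at once, by induction on the degree in $x$ and then on $d$. Let $\psi\in\G_\nu^{\le d}$ be homogeneous in $x$, and let $x^a$ be one of its monomials of norm $d$. By Proposition \ref{loc} and Lemma \ref{open}, the coefficient of $x^a$ has a lift of the form
$$\theta_v(f)+\sum_k\theta_v(f_k)\phi_k+\sum\tr(\bx\xi).$$
Here each $\phi_k\in\Lambda_\nu^+$ is a nonconstant monomial in the families $\loc c_i(M_j)$, $i\ge1$.

Each $\xi$ has lower degree in $x$ than $\psi$. By induction $\bx\xi\in\I_{\nu'}$, and so $\tr(\bx\xi)\in\I_\nu$. Thus the lift lies in $(\Gamma^\mu)^{\le d}+\I_\nu$. Subtracting one lift for each orbit of norm $d$ leaves an element of $\G_\nu^{<d}$.
\end{proof}

\begin{cor}\label{relations}
Suppose that the image of $f\in\Z[y]^{S_v}$ in $\CH_P(X^\circ_\nu)$ lies in the ideal generated by the $c_i(M_j)$, $i\ge1$. Then $\theta_v(f)\in K_\nu+(\Gamma^\mu)^{<\|v\|}$.
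\end{cor}

\begin{proof}
On $X_\nu$ write $f=\sum c_i(M_j)\beta_{ij}+\beta$, where $\beta$ vanishes on $X^\circ_\nu$. By Corollary \ref{lifts}, Lemma \ref{open}$(b)$ and Proposition \ref{gen}, the constant family $f$ has a lift in $\I_\nu$. This lift differs from $\theta_v(f)$ by an element of $\G_\nu^{<\|v\|}\subset(\Gamma^\mu)^{<\|v\|}+\I_\nu$.
\end{proof}

\section{$\ell_n$ Annihilates the Torsion of $W(n)$}

Keep $v$ fixed, and let $m=\dim F_0/F_r$. If $m=0$ then $U$ is empty and no parking word rearranges $v$, so assume that $m\ge1$.

Let $T$ be the coordinate on $\mathbb P^1$. For $z\in U$, the map $T-z$ is injective at every point of $\mathbb P^1$, so it defines a vector bundle $\E$ by
$$0\longrightarrow F_r\otimes\OO(-1)\longrightarrow F_0\otimes\OO\longrightarrow\E\longrightarrow0.$$
This bundle is globally generated of degree $n-m$, and $H^0(\E)=F_0$. Therefore
\begin{equation}\label{ext}
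\Ext^1(\E',\OO(n-1))=0\quad\text{for every quotient bundle }\E'\text{ of }\E.
\end{equation}
We also have
\begin{align*}
\Hom(\OO(k),\E)&=\{w\in F_0:w,zw,\dots,z^{k-1}w\in F_r\},\\
\Hom(\E,\OO(n-1))&=\{\phi:F_0\to\C[T]_{<n}\ :\ \phi z=T\phi|_{F_r}\}.
\end{align*}
If $w\ne0$ lies in the first space, then $w,zw,\dots,z^kw$ are linearly independent. Otherwise an initial segment of them would span a $z$-stable subspace of $F_r$.

\subsection{The Varieties $Y_v$}
By \eqref{ext}, the spaces $\Hom(\E,\OO(n-1))$ form a vector bundle $\V$ over $U$. Let $\V^\circ$ be the open subset on which $\phi$ is bijective. It is a $P$-torsor over the variety $Y_v$ of flags $F'_h$ in $\C[T]_{<n}$ with
$$\dim F'_h=\dim F_h,\qquad TF'_h\subset F'_{h-r+1}\quad(h\ge r).$$
Thus $Y_v$ is smooth and projective, and there is a surjection $\CH_P(U)\to\CH(Y_v)$.

\begin{lem}\label{cells}
$\CH(Y_v)$ is a free abelian group. Graded by codimension, its Hilbert series is $\sum_wq^{\dinv(w)}$, where $w$ runs over the parking words that rearrange $v$.
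\end{lem}

\begin{proof}
Let $\C^\times$ act on $T^i$ with weight $i$. A fixed flag is given by a rearrangement $(u_0,\dots,u_{n-1})$ of $v$, with $F'_h$ spanned by the $T^i$ for which $u_i\ge h$. Put $u_n=0$. The flag lies in $Y_v$ exactly when $u_{i+1}>u_i-r$ for all $i$, that is, when $w=(u_{n-1},\dots,u_0)$ is a parking word.

The equations of $Y_v$ in the flag variety are transverse by \eqref{ext}. So the tangent weights are the numbers $j-i$ for $i,j<n$ with $u_j<u_i$, after removing the numbers $j-i-1$ for $i<n$, $j\le n$ with $u_j\le u_i-r$. The number of negative weights is therefore $\#\{j<i:0<u_i-u_j<r\}=\dinv(w)$. The lemma follows from the Bia{\l}ynicki-Birula decomposition, \cite{BB}.
\end{proof}

\subsection{The Kernel of $\CH_P(U)\to\CH(Y_v)$}
Let $Q_k\subset U\times\mathbb P(F_0)$ be the closed set of pairs $(z,\C w)$ with $w\in\Hom(\OO(k),\E)$. It is empty for $k\ge n$. Let $\pi_k:Q_k\to U$ be the projection, $\mathcal L$ the tautological line bundle, and $\zeta=c_1(\mathcal L^{-1})$. Put
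$$\mathfrak R_k=\pi_{k*}\big(\zeta^{n-k}\cap\CH_P(Q_k)\big)\subset\CH_P(U).$$

\begin{prop}\label{kernel}
The kernel of $\CH_P(U)\to\CH(Y_v)$ is contained in $\mathfrak R_0+\dots+\mathfrak R_{n-1}$.
\end{prop}

\begin{proof}
On $Q_k\times_U\V$, the composite $\phi(w)\in\Hom(\OO(k),\OO(n-1))$ is a section of $(\mathcal L^{-1})^{\oplus(n-k)}$. Let $\widetilde D_k$ be its zero locus and $D_k$ the image of $\widetilde D_k$ in $\V$. Then
$$\V\setminus\V^\circ=D_0\supset D_1\supset\dots\supset D_n=\emptyset.$$
The fibers of $\widetilde D_k\to D_k$ are projectivized vector spaces, so this map is an envelope.

Let $Q_k'\subset Q_k$ be the open set on which $w:\OO(k)\to\E$ is a subbundle. Outside $Q'_k$ the map $w$ factors through a map $\OO(k+1)\to\E$, and this map is killed by $\phi$ if $w$ is. So the part of $\widetilde D_k$ outside $Q'_k$ maps into $D_{k+1}$. Over $Q'_k$ the linear map $\phi\mapsto\phi(w)$ is onto by \eqref{ext}, and $\widetilde D_k$ is a vector subbundle of codimension $n-k$.

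Hence, over $Q'_k$, any class on $\widetilde D_k$ is the pullback of the restriction of some $\gamma\in\CH_P(Q_k)$. There it agrees with the localized top Chern class of our section applied to $\gamma$. The latter class pushes forward to $\pi_{k*}(\zeta^{n-k}\cap\gamma)$ in $\CH_P(\V)=\CH_P(U)$. So every class from $D_k$ is the sum of an element of $\mathfrak R_k$ and a class from $D_{k+1}$. Excision and induction on $k$ finish the proof.
\end{proof}

\begin{lem}\label{twoblock}
For $\nu=(k,n-k)$, the pullback of $\mathfrak R_k$ to $X_\nu^\circ$ lies in the ideal generated by the $c_i(M_j)$, $i\ge1$.
\end{lem}

\begin{proof}
Write $F_0=M'\oplus M''$ for the decomposition, with $\dim M'=k$. Let $\chi$ be the characteristic polynomial of $Z$ on $M'$. On $Q_k\times_UX^\circ_\nu$ the vector $\chi(Z)w$ lies in $M''$. It is nonzero because $w,Zw,\dots,Z^kw$ are independent. So $\mathcal L^{-1}\otimes M''$ has a nowhere vanishing section, and
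$$\zeta^{n-k}=-\sum_{i\ge1}c_i(M'')\,\zeta^{n-k-i}.$$
Now use flat base change and the projection formula.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $K=\sum_{k=0}^{n-1}K_{(k,n-k)}$. Suppose that $f\in\Z[y]^{S_v}$ maps to zero in $\CH(Y_v)$. By Proposition \ref{kernel}, $f=\sum_kf_k$, where $f_k$ maps into $\mathfrak R_k$. Lemma \ref{twoblock} and Corollary \ref{relations} then give
$$\theta_v(f)\in K+(\Gamma^\mu)^{<\|v\|}.$$
This also holds for all $f$ when $m=0$, since $X^\circ_{(n)}$ is then empty.

Filter $\Gamma^\mu/K$ by the norm. The associated graded group is a quotient of $\bigoplus_v\CH(Y_v)$, where $v$ runs over the $S_\mu$-orbits. By Lemma \ref{cells}, $\Gamma^\mu/K$ is generated by $|\PP_\mu|$ elements.

On the other hand, $W(n)_\mu=\Gamma^\mu/K_{(n)}$ has rank $|\PP_\mu|$ by \eqref{haiman}, and its subgroup $K/K_{(n)}$ is annihilated by $\ell_n$ by \eqref{transfer}. So $\Gamma^\mu/K$ is free, and $K/K_{(n)}$ is the whole torsion subgroup. This proves that $\ell_n$ annihilates the torsion of $W(n)$ and of $C_n$.

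Next we show that the exponent for $W(n)$ is no smaller. Let $\mathfrak n\subset A$ be the ideal generated by the elements $\binom nkx^ky^{n-k}$ and all monomials of degree $n+1$. For generic $u=s+u_+$, with $s=u(0)$, we have $u_+^n\equiv0$ modulo $\mathfrak n$. So
$$D(u)=\sum_{i<n}s^{n-1-i}(-u_+)^i$$
satisfies $uD(u)\equiv s^n$. Hence $D$ is multiplicative, and $u^{\otimes(n-1)}\mapsto D(u)$ defines a ring map $\Gamma^{n-1}(A)\to A/\mathfrak n$. The resulting surjection $\Gamma^{n-1}(A)\otimes A\to A/\mathfrak n$ kills $\Gamma^n_+$. Thus $W(n)_{(n-1,1,0,\dots,0)}$ surjects onto $A/\mathfrak n$. Both groups have rank $\binom{n+1}2$, so the torsion subgroup of the first surjects onto that of the second, which is $\bigoplus_k\Z/\binom nk$. This proves $(a)$.

Finally let $p\mid\ell_n$, and let $p^e$ be the largest power of $p$ not exceeding $n$. By Lucas' theorem, $n=b+n'$ with $p^e\mid b$, $b>0$ and $0\le n'\le p^e-2$. Let $H$ be the ordinary coinvariant algebra of $S_b$ over $\F_p$, in the variables $x_1,\dots,x_b$. Map $R$ to $H\otimes\F_p[y]/(y^{p^e})$ by sending $(x_i,y_i)$ to $(x_i,y)$ for $i\le b$, and to $(0,0)$ for $i>b$. For generic $u$ this map sends
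$$u^{\otimes n}\longmapsto u(0,y)^b\,u(0)^{n-b}=u(0)^n,$$
so it factors through $C_n$. It does not kill $x_1^{b-1}y_1^{p^e-1}$, which therefore does not lie in $pC_n$.

This monomial has degree at least $n$. In $C_n$ we have $(sx_1+s'y_1)^n=0$ for indeterminates $s,s'$, because $sx_1+s'y_1$ is a root of $\prod_i(T-sx_i-s'y_i)=T^n$. So every monomial of degree at least $n$ in $x_1,y_1$ is a torsion element. A torsion element outside $pC_n$ has order divisible by $p$, and $(b)$ follows.\qed

\section{The Case $n=p^e$}

This section proves Theorem \ref{power}. We may take $\F=\F_p$.

\subsection{An Upper Bound}
Let $B_v$ be the quotient of $\CH_P(U)\otimes\F_p$ by the classes $c_i(F_0)$, $i\ge1$. By Corollary \ref{relations} with $\nu=(n)$, the associated graded space of $W_\F(n)_\mu$ is a quotient of $\bigoplus_vB_v$. Let $c=c_m(F_0/F_r)$.

\begin{lem}\label{upper}
$B_v/cB_v$ is a quotient of $\CH(Y_v)\otimes\F_p$, and $m\dim B_v\le n\dim B_v/cB_v$.
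\end{lem}

\begin{proof}
For the first claim it suffices, by Proposition \ref{kernel}, to show that each $\mathfrak R_k$ vanishes in $B_v/cB_v$. For $k=0$ this holds because $c_n(\mathcal L^{-1}\otimes F_0)=0$.

For $k\ge1$, the vectors $w,\dots,z^{k-1}w$ embed $\mathcal L^{\oplus k}$ as a subbundle of $F_r$ over $Q_k$. The quotient $F'$ has rank $n-m-k$, and the total Chern classes satisfy $c(F')\,c(F_0/F_r)=c(F_0)(1-\zeta)^{-k}$. In degree $n-k$ this shows that $\binom{n-1}{k-1}\zeta^{n-k}$ lies in the ideal generated by $c$ and the $c_i(F_0)$. Since $n=p^e$, the binomial coefficient is prime to $p$. The projection formula gives the claim.

For the second claim let $g(\xi)=\prod_{v_i<r}(\xi-y_i)$ and $\widetilde B=B_v[\xi]/(g)$. This is a free $B_v$-module of rank $m$, and $\widetilde B/\xi\widetilde B=B_v/cB_v$. In $B_v[\xi]$ the polynomial $g$ divides $\prod_i(\xi-y_i)=\xi^n$. So $\widetilde B$ is a module for $\F_p[\xi]/(\xi^n)$, and the inequality follows.
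\end{proof}

Lemma \ref{cells} and \eqref{count} now give
\begin{equation}\label{ub}
\dim W_\F(n)_\mu\le\sum_v\dim B_v\le\sum_{w\in\PP_\mu}\frac n{m(w)}=\prod_j\binom n{\mu_j}.
\end{equation}

\subsection{A Lower Bound}
Let $\omega$ be a primitive $n$th root of unity. The ring $O=\Z_{(p)}[\omega]$ is a discrete valuation ring with residue field $\F_p$. Let $\mathbb K$ be its field of fractions.

Let $\mathcal D\subset M_n(O)$ be the $O$-algebra generated by the cyclic shift $\mathsf X$ and by $\mathsf Y=\operatorname{diag}(1,\omega,\dots,\omega^{n-1})$. It has basis $\mathsf X^i\mathsf Y^j$, $0\le i,j<n$. Thus $\mathcal D\otimes\mathbb K=M_n(\mathbb K)$ and
$$\mathcal D\otimes\F_p=\F_p[x,y]/(x^n,y^n),\qquad x=\mathsf X-1,\quad y=\mathsf Y-1.$$
The determinant defines a ring map $\delta:\Gamma^n(\mathcal D)\to O$. On $\F_p^n$ the elements $x,y$ act as commuting nilpotent operators, so $\delta$ reduces to $u^{\otimes n}\mapsto u(0)^n$. Hence the special fiber of the finite $O$-module
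$$\mathcal W=\Gamma^n(V\otimes\mathcal D)\big/\Gamma^n(V\otimes\mathcal D)\ker\delta$$
is a quotient of $W_\F(n)$.

View $w\in V\otimes\mathcal D$ as an $rn\times n$ matrix. Its maximal minors are linearly independent polynomials of degree $n$, and they are multiplied by $\det u$ when $w$ is replaced by $wu$. They define a weight preserving surjection $\mathcal W\otimes\mathbb K\to\bigwedge^n(V\otimes\mathbb K^n)$. Therefore $\dim W_\F(n)_\mu\ge\prod_j\binom n{\mu_j}$.

\subsection{Proof of Theorem \ref{power}}
The two bounds agree, which gives the dimensions. They also force equality throughout \eqref{ub} and Lemma \ref{upper}. So the associated graded space of $W_\F(n)_\mu$ is $\bigoplus_vB_v$, and $\widetilde B$ is free over $\F_p[\xi]/(\xi^n)$ with $\widetilde B/\xi\widetilde B=\CH(Y_v)\otimes\F_p$.

The Hilbert series of $B_v$ is therefore $[n]_q/[m]_q$ times that of $\CH(Y_v)$. The summand $B_v$ has degree $\sum_i\lfloor v_i/r\rfloor$ in $x$. Lemma \ref{cells} and \eqref{square} give the character.\qed

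\section{A Bound in Every Characteristic}

We may assume that $\F$ is algebraically closed.

\begin{lem}\label{super}
Each weight space of $W_\F(n+n')$ has dimension at least that of the same weight space of $W_\F(n)\otimes W_\F(n')$.
\end{lem}

\begin{proof}
For $w\in V\otimes\F[x,y]$, let $N(w)$ and $N'(w)$ be the classes of $w^{\otimes n}$ and $w^{\otimes n'}$. Both depend only on a finite jet of $w$ at the origin. Let $0\ne z\in\F^2$, and let $w_z$ be the translate of $w$ by $z$. Jets at $0$ and at $z$ can be prescribed independently, so
$$w^{\otimes(n+n')}\mapsto N(w)\otimes N'(w_z)$$
defines a weight preserving surjection onto $W_\F(n)\otimes W_\F(n')$. It factors through the fiber of $\Gamma^{n+n'}(V\otimes A)\otimes\F$ at the point $u^{\otimes(n+n')}\mapsto u(0)^nu(z)^{n'}$ of $\operatorname{Spec}(\Gamma^{n+n'}\otimes\F)$. The fiber for $z=0$ is $W_\F(n+n')$, and fiber dimension is upper semicontinuous.
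\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
The lower bound is \eqref{haiman}. Put $d_k=\dim(C_k\otimes\F)/k!$ and $d^0_k=(k+1)^{k-1}/k!$. Taking $r=n+n'$ in Lemma \ref{super} gives $d_{n+n'}\ge d_nd_{n'}$. By Corollary \ref{good} there are arbitrarily large $k$ with $d_k=d^0_k$. For such a $k>n$,
$$d_n\le\frac{d_k}{d_{k-n}}\le\frac{d^0_k}{d^0_{k-n}}=\prod_{j=k-n+1}^k\Big(1+\frac1j\Big)^{j-1}<\mathrm e^n.$$
In the same way $\dim W_\F(n)\le\dim W_\C(k)/\dim W_\C(k-n)$ for these $k$. Since $\dim W_\C(k)=\frac1{k+1}\binom{r(k+1)}k$, the ratio tends to $(r^r/(r-1)^{r-1})^n$ as $k\to\infty$.
\end{proof}

It remains to prove Lemma \ref{lift}.

\section{Proof of Lemma \ref{lift}}\label{last}

Let $\M$ be the group of all families indexed by colorings with entries in $R[x_1^{-1},\dots,x_n^{-1}]$. Let $[\kappa]$ be the family equal to $1$ at $\kappa$ and $0$ elsewhere. Then $\M$ is a free $\Z[y]$-module on the \emph{terms} $x^b[\kappa]$. We place the term $x^b[\kappa]$ at the point $b+\kappa/s$ of $\mathbb R^n$.

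A \emph{wall} is a hyperplane $H=\{\eta:\eta_i-\eta_l=k\}$ with $k\in\Z$. The operators $\sigma_H=(x_i/x_l)^k(il)$ define an action of the affine Weyl group on $\M$. The operator $\sigma_H$ moves each term by the reflection in $H$. Put $\partial_H=\alpha_{il}^{-1}(1-\sigma_H)$.

\subsection{Admissible Families}
For $\eta\in\mathbb R^n$ and $0<\epsilon<1$ let
$$\Sigma_{il}=\{k\in\Z:|\eta_i-\eta_l-k|<\epsilon\}.$$
Call $\psi\in\M$ \emph{admissible} at $(\eta,\epsilon)$ if, for every pair $i<l$, it satisfies \eqref{gkm} and the following condition. If $\Sigma_{il}=\emptyset$, then $\psi\in\alpha_{il}\M$. If $\Sigma_{il}=\{k\}$, then $\psi-\sigma_H\psi\in\alpha_{il}\M$, where $H$ is the wall $\eta_i-\eta_l=k$. Nothing more is required when $|\Sigma_{il}|=2$.

\begin{lem}\label{moves}
Let $\psi$ be admissible at $(\eta,\epsilon)$.

$(a)$ If $(\eta,\epsilon)$ moves so that an integer enters $\Sigma_{il}$, then $\psi$ remains admissible.

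$(b)$ If it moves so that an integer leaves $\Sigma_{il}$, then $\alpha_{il}\psi$ is admissible.

$(c)$ If $\eta$ lies on a wall $H$, then $\partial_H\psi$ lies in $\M$ and is admissible.
\end{lem}

\begin{proof}
All the conditions for the pair $\{i,l\}$ hold on $\alpha_{il}\M$. The conditions for any other pair $\{i',l'\}$ hold for $\psi$ if and only if they hold for $\alpha_{il}\psi$. This is because $\alpha_{il}$ is not a zero divisor modulo $\alpha_{i'l'}$ or modulo $J_{i'l'}$, and is fixed by $(i'l')$ modulo $\alpha_{i'l'}$. Parts $(a)$ and $(b)$ follow.

For $(c)$, let $H$ be $\eta_i-\eta_l=k$. Then $\Sigma_{il}=\{k\}$, so $\partial_H\psi\in\M$, and this element is fixed by $\sigma_H$. Since $\sigma_H$ fixes $\eta$, it permutes the conditions. So $\alpha_{il}\partial_H\psi=\psi-\sigma_H\psi$ is admissible, and $\partial_H\psi$ satisfies the conditions for all other pairs.

It remains to check \eqref{gkm} for $\{i,l\}$. Put $J=J_{il}$ and $D=\psi_\kappa-\psi_{(il)\kappa}\in J$. Then
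$$\alpha_{il}\big((\partial_H\psi)_\kappa-(\partial_H\psi)_{(il)\kappa}\big)=D+(x_i/x_l)^k\,(il)D.$$
The right side lies in $J^2$, because $(il)$ acts by $-1$ on $J/J^2$. Now $\alpha_{il}$ is part of a basis of the free module $J/J^2$, so the difference on the left lies in $J$.
\end{proof}

\subsection{Construction of $\xi$}
Fix $a$ and $\kappa$, and put
$$\eta^0=a+\kappa/s,\qquad\eta^1=-\rho/r,\qquad\text{so that}\quad\eta^0-\eta^1=v/r+\kappa/s.$$
Choose $0<\epsilon^0<1/s$ and $1-1/r<\epsilon^1<1$. For any $f_0\in\Z[y]$, the family
$$f_0\prod_{i<l,\ \kappa_i\ne\kappa_l}\alpha_{il}\cdot x^a[\kappa]$$
is admissible at $(\eta^0,\epsilon^0)$. Indeed $\Sigma_{il}=\emptyset$ if $\kappa_i\ne\kappa_l$. If $\kappa_i=\kappa_l$, then $\Sigma_{il}=\{a_i-a_l\}$ and the corresponding reflection fixes $x^a[\kappa]$.

Move $\eta^0$ and $\eta^1$ slightly towards each other, and then translate both by a much smaller generic vector. The new points lie in alcoves $C^0$ and $C^1$, and no wall through $\eta^0$ or $\eta^1$ separates these alcoves. The sets $\Sigma_{il}$ at both ends are unchanged.

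Let $(\eta,\epsilon)$ travel along the straight line from the first new point, with $\epsilon=\epsilon^0$, to the second, with $\epsilon=\epsilon^1$. After a generic perturbation the following events occur one at a time. When an integer leaves $\Sigma_{il}$, multiply the family by $\alpha_{il}$. When $\eta$ crosses a wall $H$, apply $\partial_H$. By Lemma \ref{moves} we end with a family $\psi$ that is admissible at $(\eta^1,\epsilon^1)$.

The reflections in the walls through $\eta^1$ generate $S_\mu$. Let $\Delta_\mu$ be the product of the $\alpha_{il}$ with $i<l$ and $\rho_i=\rho_l$, and put
$$\xi=\sum_{\sigma\in S_\mu}\sigma(\psi/\Delta_\mu).$$
This is the divided difference for the longest element of $S_\mu$, which is a product of operators $\partial_H$ with $\eta^1\in H$. So $\xi$ is an $S_\mu$-invariant element of $\M$ that satisfies \eqref{gkm}. It is homogeneous in $x$.

\subsection{The Terms of $\xi$}
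Each term of $\psi$ comes from $x^a[\kappa]$ by applying the reflections in a subsequence of the walls crossed. Let $g$ be the product for a nonempty subsequence. The path is a minimal gallery, so by the subword property $gC^0$ is strictly below $C^0$ in the Bruhat order based at $C^1$. Hence $g$ is also a nonempty product of reflections, each in a wall that separates the current alcove from $C^1$.

Such a reflection does not increase the distance to $\eta^1$ of any point of the current closed alcove. It decreases that distance unless the wall contains the point or contains $\eta^1$. Both $\eta^0$ and $a$ lie in the closure of $C^0$, and the first wall contains neither $\eta^0$ nor $\eta^1$. Therefore
$$|g\eta^0-\eta^1|<|\eta^0-\eta^1|,\qquad|ga-\eta^1|\le|a-\eta^1|,$$
and the second is an equality only if $ga\in S_\mu a$.

The term at $g\eta^0$ has exponent $ga$, and the norm of $x^b$ is $r^2|b-\eta^1|^2$. So, up to $S_\mu$, this term either has norm less than $\|v\|$ or is $x^a[\kappa']$ with $\langle v,\kappa'\rangle<\langle v,\kappa\rangle$.

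On $C^1$ all differences of coordinates lie in $(-1,1)$. So if the wall $\eta_i-\eta_l=k$ separates the current alcove from $C^1$, then $k$ lies weakly between $0$ and $\eta_i-\eta_l$. The new coordinates $\eta_l+k$ and $\eta_i-k$ then lie between the old ones. It follows that the least coordinate of any term of $\xi$ is at least the least coordinate of $\eta^0$.

That coordinate is at least $1/s$, so no negative exponents occur and $\xi\in\G_\nu$. If $\kappa$ is deep, it exceeds $1/s$. Then every term $x^b[\kappa']$ has $b_i\ge1$ whenever $\kappa'_i=1$, so $\xi=\bx\xi'$ with $\xi'$ polynomial. The family $\xi'$ satisfies \eqref{gkm}, because $\bx$ does and its entries are not zero divisors modulo $J_{il}$. Thus $\xi\in\bx\G_\nu$.

\subsection{The Top Term of $\xi$}
By the strict inequality above, only the empty subsequence contributes to the $S_\mu$-orbit of $x^a[\kappa]$ in $\psi$. So the coefficient of $x^a[\kappa]$ in $\psi$ is $\pm f_0\prod_{i<l}\alpha_{il}^{e_{il}}$, where
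$$e_{il}=\mathbf 1_{\kappa_i\ne\kappa_l}+\#\{\text{integers leaving }\Sigma_{il}\}-\#\{\text{walls }\eta_i-\eta_l=k\text{ crossed}\}.$$

Let $I$ be the closed interval with endpoints $\delta^0=\eta^0_i-\eta^0_l$ and $\delta^1=\eta^1_i-\eta^1_l$. Note that $\delta^0\in\Z$ if and only if $\kappa_i=\kappa_l$, and $\delta^1\in\Z$ if and only if $\rho_i=\rho_l$. The walls crossed correspond to the integers in the interior of $I$.

The condition $k\in\Sigma_{il}$ is convex along the path, so each integer leaves at most once. The integers that leave are those of $I$ that are not in the final set $\Sigma_{il}$. If $I$ contains an integer, then exactly one integer of $I$ is in that final set. Hence $e_{il}=0$ if $\delta^0=\delta^1=0$, and otherwise
$$e_{il}=1+\mathbf 1_{\delta^1\in\Z}-\mathbf 1_{I\cap\Z\ne\emptyset}.$$

If $\rho_i=\rho_l$, this gives $e_{il}=1$, except that $e_{il}=0$ when $(il)\in S_{v,\kappa}$. If $\rho_i\ne\rho_l$, then $e_{il}=1$ when $I$ contains no integer and $e_{il}=0$ otherwise. In this case name the two indices so that $v_i>v_l$. Since
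$$\delta^1=a_i-a_l-\frac{v_i-v_l}r,\qquad\delta^0=a_i-a_l+\frac{\kappa_i-\kappa_l}s,$$
the interval contains no integer exactly when $v_i-v_l<r$ and $\kappa_i<\kappa_l$.

Let $\Delta_0$ be the product of the $\alpha_{il}$ with $i<l$ and $(il)\in S_{v,\kappa}$. We have shown that the coefficient in $\psi$ is $\pm f_0\Delta_{v,\kappa}\Delta_\mu/\Delta_0$. So the coefficient of $x^a[\kappa]$ in $\xi$ is
$$\pm\Delta_{v,\kappa}\sum_{\sigma\in S_{v,\kappa}}\sigma(f_0/\Delta_0).$$
The last sum is the top divided difference of $f_0$ for $S_{v,\kappa}$, and this operator maps $\Z[y]$ onto $\Z[y]^{S_{v,\kappa}}$. So $f_0$ can be chosen to give the top term $(\kappa,f)$. This proves Lemma \ref{lift}, and with it Theorems \ref{main}, \ref{power} and \ref{bound}.\qed

\end{document}
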